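\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\OO}{\mathrm O}
\newcommand{\oo}{\mathrm o}
\newcommand{\HS}{{\mathrm{HS}}}
\newcommand{\VV}{H_\Lambda}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
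\newcommand{\cS}{\mathcal S}
\newcommand{\wh}{\widehat}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{A short proof of the quantum chaos transition for coupled Wigner matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stone, Yang and Yin showed that $D$ independent $N\times N$ Wigner matrices, coupled along a cycle by a deterministic matrix $A$, pass from integrable to chaotic behavior as $\|A\|_{\HS}$ crosses $1$. We give a short proof of their four theorems, on eigenvectors and eigenvalues in the two regimes, under the original hypotheses. In the chaotic regime, we differentiate expectations along $\sqrt t\,H$, where $H$ is the uncoupled matrix. One Gr\"onwall estimate gives all the resolvent bounds that we need, and the Cauchy--Schwarz inequality turns them into equidistribution of eigenvectors. This requires no earlier local law, no moment matching and no cumulants beyond the variance. In the integrable regime, we apply Gershgorin's argument in the eigenbasis of $H$.
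\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

Take several independent quantum systems and switch on an interaction between them. While the interaction is weak, each eigenstate should stay inside one subsystem, and the spectrum should be a superposition of independent spectra. Once it is strong, the eigenstates should spread over all subsystems, and the energy levels should have the statistics of a single random matrix. Stone, Yang and Yin \cite{SYY} introduced a model in which this transition can be located. Our purpose is to give a short proof of their result.

\subsection{Overview of the main results}
Fix $D\ge2$. Let $H_1,\dots,H_D$ be independent $N\times N$ Wigner matrices, let $A$ be a deterministic $N\times N$ matrix with small operator norm, and put
\begin{equation}\label{eq:model}
\VV=H+\Lambda,\qquad H=\diag(H_1,\dots,H_D).
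\end{equation}
For $D\ge3$, the $(a,a+1)$ block of $\Lambda$ is $A$ and the $(a+1,a)$ block is $A^*$, with $a$ taken modulo $D$. For $D=2$, the $(1,2)$ block is $A$ and the $(2,1)$ block is $A^*$. All other blocks vanish. The transition is the following dichotomy.
\begin{itemize}
\item If $\|A\|_{\HS}\ge N^{\e}$, a bulk eigenvector has mass $D^{-1}+\oo(1)$ in every block (Theorem \ref{mix}), and the bulk statistics are those of the GUE (Theorem \ref{MixEV}).
\item If $\|A\|_{\HS}\le N^{-\e}$, a bulk eigenvector has mass $1-\oo(1)$ in one block (Theorem \ref{nonmix}), and the bulk statistics are those of $H$ (Theorem \ref{NonMixEV}).
\end{itemize}

The proof of Theorem \ref{mix} in \cite{SYY} starts from an anisotropic local law based on \cite{HKR}. It obtains two- and three-resolvent estimates on a large scale from high-moment cumulant expansions, and exhibits a cancellation among fourth-cumulant terms. It then carries four estimates along an Ornstein--Uhlenbeck flow and removes the Gaussian component by moment matching. The integrable regime is treated there by an iterated expansion into resolvent loops.

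We need none of these steps. Our proof of Theorem \ref{mix} quotes no random matrix estimate. Theorem \ref{MixEV} uses, as in \cite{SYY}, the universality of Dyson Brownian motion (Lemma \ref{lem:LSY}). Theorems \ref{nonmix} and \ref{NonMixEV} use rigidity and delocalization for a single Wigner matrix (Lemma \ref{lem:Wigner}).

\subsection{Related works}
The transition was extended to the spectral edge in \cite{FSYY}, again through multi-resolvent estimates. Models with a growing number of Gaussian blocks are studied in \cite{YangYin,TYY,Yin,Fu}, and band matrices in \cite{YY,ER}. We consider only fixed $D$.

Several ideas below come from earlier work. The method of characteristics goes back to \cite{Pastur,LS}. The reduction of equidistribution to two-resolvent traces, their Riccati equation and the flatness of its solution are in \cite{SYY}. Yau and Yin \cite{YY} run such a flow from the zero matrix in the Gaussian case. Two earlier methods reach a non-Gaussian law without a comparison step: von Soosten and Warzel \cite{vSW} use a martingale with marginals $\sqrt t\,H$, and Henheik and Knowles \cite{HK} use a Bernoulli process. We use no process, and replace stopping times by a smoothed maximum, a familiar device in invariance principles \cite{Chatterjee}. Bounding error terms by the overlaps that one is estimating is an idea of \cite{CES}. The passage from equidistribution to universality follows \cite{XYYY,SYY}, and our Wegner estimate combines the Schur complement argument of \cite{ESY} with the replacement of one row.

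Section \ref{sec:res} states the results. Section \ref{sec:mix} reduces Theorem \ref{mix} to one lemma, which is proved in Section \ref{sec:flow} together with the local law. Sections \ref{sec:univ}--\ref{sec:intvec} prove the other three theorems. Appendix \ref{app} contains the deterministic estimates.

\medskip
\noindent{\bf Notations.}
We write $n:=DN$ and assume that $N$ is large. Constants do not depend on $N$, and $a\lesssim b$ means $|a|\le Cb$ for a constant $C$. The projection onto the $a$-th block is $E_a$, and $B_a:=E_a-D^{-1}I$. For an $n\times n$ matrix $B$, we set
\[
\avg B:=n^{-1}\tr B,\qquad \avg B_a:=N^{-1}\tr(E_aB),\qquad B^+:=B,\qquad B^-:=B^*.
\]
The operator, Hilbert--Schmidt and entrywise maximum norms are $\|\cdot\|$, $\|\cdot\|_{\HS}$ and $\|\cdot\|_{\max}$. A resolvent $G$ of a Hermitian matrix at $z$ satisfies Ward's identity $GG^*=G^*G=\im G/\im z$.

An event holds with high probability (w.h.p.) if its complement has probability $\OO(N^{-C})$ for every constant $C$. We write $\xi\prec\zeta$ or $\xi=\OO_\prec(\zeta)$ if $|\xi|\le N^\e\zeta$ w.h.p.\ for every constant $\e>0$. If in addition $|\xi|\le N^C$ and $\zeta\ge N^{-C}$ always, then $\E|\xi|\prec\E\zeta$. We use this fact without comment.

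\section{Main results}\label{sec:res}

\subsection{The model and main results}
Our hypotheses are those of \cite{SYY}, except that the entries need not be identically distributed.

\begin{assumption}\label{assm}
The integer $D\ge2$ is fixed, and $\|A\|\le N^{-\delta_A}$ for a constant $\delta_A>0$. The entries $h=(H_a)_{ij}$, $i\le j$, $1\le a\le D$, of the Hermitian matrices $H_a$ are independent. They satisfy $\E h=0$, $\E|h|^2=N^{-1}$ and $\E|h|^p\le C_pN^{-p/2}$ for every $p$, with constants $C_p$. If $i\ne j$, then $\E h^2=0$.
\end{assumption}

Let $\lambda_1(X)\le\dots\le\lambda_n(X)$ be the eigenvalues of a Hermitian matrix $X$. We write $\lambda_k=\lambda_k(\VV)$, with orthonormal eigenvectors $\bv_k$. For $O\in C_c^\infty(\R^r)$, put
\[
\cN_O(X):=\sum_{i_1,\dots,i_r\ \text{distinct}}O\big(n\lambda_{i_1}(X),\dots,n\lambda_{i_r}(X)\big).
\]
The $r$-point correlation function $p_X^{(r)}$ used in \cite{SYY} satisfies
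\[
\int_{\R^r}O(\boldsymbol\alpha)\,p_X^{(r)}\Big(E+\frac{\alpha_1}{n},\dots,E+\frac{\alpha_r}{n}\Big)\dd\boldsymbol\alpha=\frac{n^r(n-r)!}{n!}\,\E\,\cN_O(X-E).
\]
The prefactor tends to $1$ and does not depend on $X$, so we may state the results in terms of $\cN_O$. In all four theorems, Assumption \ref{assm} holds, and $\kappa\in(0,1/2)$, $\e_A>0$, $E\in(-2,2)$, $r\ge1$ and $O\in C_c^\infty(\R^r)$ are fixed.

\begin{theorem}[Chaotic regime: eigenvectors]\label{mix}
Suppose $\|A\|_{\HS}\ge N^{\e_A}$. There is a constant $c>0$ such that, for each $k\in[\kappa n,(1-\kappa)n]$,
\[
\P\Big(\max_a\big|\bv_k^*E_a\bv_k-D^{-1}\big|\ge N^{-c}\Big)\le N^{-c}.
\]
\end{theorem}

\begin{theorem}[Chaotic regime: eigenvalues]\label{MixEV}
Suppose $\|A\|_{\HS}\ge N^{\e_A}$, and let $W$ be an $n\times n$ GUE matrix with entries of variance $n^{-1}$. There is a constant $c>0$ such that
\[
\big|\E\,\cN_O(\VV-E)-\E\,\cN_O(W-E)\big|\le N^{-c}.
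\]
\end{theorem}

\begin{theorem}[Integrable regime: eigenvectors]\label{nonmix}
Suppose $\|A\|_{\HS}\le N^{-\e_A}$. There is a constant $c>0$ such that, for each $k\in[\kappa n,(1-\kappa)n]$,
\[
\P\Big(\max_a\|E_a\bv_k\|^2\le1-N^{-c}\Big)\le N^{-c}.
\]
\end{theorem}

\begin{theorem}[Integrable regime: eigenvalues]\label{NonMixEV}
Suppose $\|A\|_{\HS}\le N^{-\e_A}$. Then
\begin{equation}\label{eq:shift}
\max_{1\le k\le n}|\lambda_k-\lambda_k(H)|\prec N^{-1-\e_A},
\end{equation}
and there is a constant $c>0$ such that $|\E\,\cN_O(\VV-E)-\E\,\cN_O(H-E)|\le N^{-c}$.
\end{theorem}

The bound \eqref{eq:shift} is stronger than its counterpart in \cite{SYY}, which concerns one bulk index and holds with probability $1-N^{-c}$.

\subsection{Local law}
For $z=E+\ii\eta$ with $\eta>0$, let $m=m(z)$ be the unique solution with $\im m>0$ of
\[
m=\avg M,\qquad M:=(\Lambda-z-m)^{-1}.
\]
It is the Stieltjes transform of a probability measure $\mu$ on $[-3,3]$, the free convolution of the semicircle law with the spectral distribution of $\Lambda$ \cite{Pastur,Biane}. Let $\gamma_k$ be the $k/n$-quantile of $\mu$. We write $\rho_{sc}$ and $m_{sc}$ for the semicircle density and its Stieltjes transform.

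For use in Theorem \ref{MixEV}, we allow an independent GUE component throughout:
\[
H^s:=\sqrt{1-s}\,H+\sqrt s\,W,\qquad s\in[0,1].
\]
The entries in the $(a,b)$ block of $H^s$ have variance $S_{ab}/N$, where $S_{ab}:=(1-s)\delta_{ab}+s/D$. Theorem \ref{mix} needs only $s=0$, where $S=I$. Finally, set $\mathbf D(\kappa,\tau):=\{E+\ii\eta:|E|\le2-\kappa,\ N^{-1+\tau}\le\eta\le N\}$.

\begin{lemma}[Local law and rigidity]\label{lem:loc}
Let Assumption \ref{assm} hold and fix $\kappa,\tau\in(0,1)$. Uniformly in $s\in[0,1]$ and $z\in\mathbf D(\kappa,\tau)$, the resolvent $G(z)=(H^s+\Lambda-z)^{-1}$ satisfies
\begin{equation}\label{eq:loc}
\|G(z)\|_{\max}\le4\quad\text{w.h.p.},\qquad \avg{G(z)}-m(z)\prec(N\eta)^{-1}.
\end{equation}
The second bound holds simultaneously for all $z\in\mathbf D(\kappa,\tau)$. For $k\in[\kappa n,(1-\kappa)n]$, we have $|\gamma_k|\le2-\kappa'$ with a constant $\kappa'>0$, and $\lambda_k-\gamma_k\prec N^{-1}$.
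\end{lemma}

\subsection{Proof ideas}
\noindent{\bf Chaotic regime.}
Let $G$ be the resolvent of $\sqrt t\,H+\Lambda$ at the point $z+(1-t)m$. It equals $M$ at $t=0$, so no initial estimate is needed. We combine all errors into one bounded function that is locally constant whenever some error is too large. In differentiating its expectation, we may therefore assume the bounds that we want to prove, and a third-order Taylor remainder is enough.

This gives $Q:=N^{-1}\tr(\im G\,B_a\im G\,B_a)\prec(N\eta^2)^{-1}$ on scales $\eta$ close to $N^{-1}$. Theorem \ref{mix} requires a small additional power of $N$. To gain it, we differentiate $\E Q$ over the last part of the flow only. There the three-resolvent error term is controlled by $\sqrt Q$, so the bound just obtained improves itself.

\medskip
\noindent{\bf Integrable regime.}
Eigenvectors of different blocks are independent and delocalized. Hence all entries of $\Lambda$ in the eigenbasis of $H$ are $\OO_\prec(\|A\|_{\HS}/N)$, which is below the level spacing. The rest is linear algebra and a bound on the probability that two blocks have nearly equal eigenvalues.

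\section{Chaotic regime: eigenvectors}\label{sec:mix}

Both theorems in the chaotic regime rest on the next lemma, which is proved in Section \ref{sec:pfQUE}. Note that $\|A\|_{\HS}\le\sqrt N$, so that $\e_A\le1/2$ in this regime.

\begin{lemma}\label{lem:QUE}
Let Assumption \ref{assm} hold with $\|A\|_{\HS}\ge N^{\e_A}$, and put $\tau:=\e_A/4\le1/8$. Let $\Pi$ be the spectral projection of $H^s+\Lambda$ onto $[E-N^{-1+\tau},E+N^{-1+\tau}]$. For fixed $\kappa>0$, uniformly in $|E|\le2-\kappa$, $s\in[0,1]$ and $a$,
\[
\E\|\Pi B_a\Pi\|_{\HS}^2\prec N^{-\tau/2}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{mix}]
Take $s=0$ and $E=\gamma_k$. By Lemma \ref{lem:loc}, $\Pi\bv_k=\bv_k$ w.h.p., and then $|\bv_k^*E_a\bv_k-D^{-1}|\le\|\Pi B_a\Pi\|_{\HS}$. Markov's inequality and a union bound over $a$ give the theorem with $c=\tau/8$.
\end{proof}

\section{Characteristic flow estimates}\label{sec:flow}

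Throughout this section, Assumption \ref{assm} holds, $s\in[0,1]$ and $z\in\mathbf D(\kappa,\tau)$. All estimates are uniform in $s$, $z$ and $t\in[0,1]$.

\begin{definition}[Characteristic flow]
Let $z_t:=z+(1-t)m(z)$ and $\eta_t:=\im z_t$. As functions of $t$ and a Hermitian matrix $X$, define $G$, a vector $d\in\C^D$ and two $D\times D$ matrices $L^\pm$ by
\[
G:=(X+\Lambda-z_t)^{-1},\qquad d_a:=\avg G_a-m,\qquad L^\pm_{ab}:=\avg{GE_bG^\pm}_a.
\]
Define also the deterministic matrices $\wh M^\pm_{ab}:=\avg{ME_bM^\pm}_a$ and $K_t^\pm:=\wh M^\pm(1-tS\wh M^\pm)^{-1}$.
\end{definition}

The following elementary facts are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:det}
\begin{enumerate}
\item[(i)] We have $\|M\|\le2$, $\avg M_a=m$ for all $a$, $|m-m_{sc}|\lesssim\|A\|$, and $\eta+\im m\gtrsim1$.
\item[(ii)] The matrices $K_t^\pm$ are well defined, $\partial_tK_t^\pm=K_t^\pm SK_t^\pm$, and $\|K_t^\pm\|\le\im m/\eta_t$.
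\item[(iii)] If $\eta\le1$ and $\bx\in\R^D$ has $\sum_ax_a=0$, then $\|K_t^\pm\bx\|+\|\bx^\top K_t^\pm\|\lesssim N\|A\|_{\HS}^{-2}\|\bx\|$.
\end{enumerate}
\end{lemma}

In particular, $G=M$, $d=0$ and $L^\pm=K_0^\pm$ at $(t,X)=(0,0)$. Our main estimate propagates this to all $t$.

\begin{lemma}\label{lem:flow}
At $X=\sqrt t\,H^s$, we have
\[
\|G\|_{\max}\le4\quad\text{w.h.p.},\qquad \|d\|\prec\frac1{N\eta_t},\qquad \|L^\pm-K_t^\pm\|\prec\frac1{N\eta_t^2}.
\]
\end{lemma}

\subsection{Differentiating along the flow}
Let $\theta=N^{-1/2+\e_0}$ for a constant $\e_0\in(0,1/24]$. A Hermitian matrix $X'$ is an \emph{$(i,j)$-neighbor} of $X$ if $X'-X$ vanishes outside the positions $(i,j)$ and $(j,i)$, and $|X'_{ij}-X_{ij}|\le\theta$. A \emph{neighbor} is an $(i,j)$-neighbor for some $i,j$.

Let $\partial_{ij}=\partial/\partial X_{ij}$, a Wirtinger derivative when $i\ne j$, so that $\partial_{ij}G^\pm_{kl}=-G^\pm_{ki}G^\pm_{jl}$. We write $[F]^p_{ij}(X)$ for the maximum of $|\partial_{ij}^q\partial_{ji}^{p-q}F(X')|$ over $0\le q\le p$ and all $(i,j)$-neighbors $X'$ of $X$.

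\begin{lemma}\label{lem:interp}
Let $Y$ be a Hermitian matrix of size at most $n$ whose entries $Y_{ij}$, $i\le j$, are independent and centered. Suppose that $\E|Y_{ij}|^p\lesssim N^{-p/2}$ for each $p$, and that $\E Y_{ij}^2=0$ for $i\ne j$. With $\sigma_{ij}:=\E|Y_{ij}|^2$, set
\[
\cA_YF:=\frac12\sum_{i,j}\sigma_{ij}\partial_{ij}\partial_{ji}F,\qquad \cR_YF:=\theta^3\sum_{i,j:\,\sigma_{ij}>0}[F]^3_{ij}.
\]
If $F$ is smooth and its derivatives of order at most three are bounded by a fixed power of $N$, then for $t\in(0,1]$ and every constant $C$,
\[
\Big|\frac{\dd}{\dd t}\E F(\sqrt t\,Y)-\E(\cA_YF)(\sqrt t\,Y)\Big|\lesssim\E(\cR_YF)(\sqrt t\,Y)+N^{-C}.
\]
\end{lemma}

\begin{proof}
Fix $i\le j$ and condition on the other entries. View $y=Y_{ij}$ as a real vector with covariance matrix $\Sigma$, and $F$ as a function $\phi$ of this entry. Its contribution to the difference on the left is
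\[
\tfrac12\,\E\big[t^{-1/2}y\cdot\nabla\phi(\sqrt t\,y)-\tr\big(\Sigma\,\nabla^2\phi(\sqrt t\,y)\big)\big].
\]
Expand $\nabla\phi$ to first order and $\nabla^2\phi$ to order zero at the origin. The main terms cancel in expectation. The remainder is at most a constant times $(|y|^3+|y|/N)\sup_{0\le u\le1}|\nabla^3\phi(u\sqrt t\,y)|$. For $|y|\le\theta$, this is $\OO(\theta^3[F]_{ij}^3(\sqrt t\,Y))$. By the moment bounds, the event $|y|>\theta$ contributes less than any power of $N$.
\end{proof}

Put $\cD:=\partial_t+\cA_{H^s}$ and $\cR:=\cR_{H^s}$. For functions $F(t,X)$ evaluated at $X=\sqrt t\,H^s$, the lemma gives
\begin{equation}\label{eq:interp}
\frac{\dd}{\dd t}\E F=\E\,\cD F+\OO\big(\E\,\cR F+N^{-C}\big).
\end{equation}
To compute $\cD$, note that $\cA_YF(X)=\frac12\E\,\partial_u^2F(X+uY)|_{u=0}$. For a deterministic matrix $B$, let
\[
\cS(B):=\E H^sBH^s=\sum_{a,b}S_{ab}\avg B_bE_a.
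\]
Then $\cA_{H^s}G=G\cS(G)G$, while $\partial_tG=-mG^2$. Set $\cE:=\cS(G)-m=\sum_a(Sd)_aE_a$, so that $\|\cE\|\le\|d\|$. We obtain
\begin{equation}\label{eq:drift}
\cD G=G\cE G,\qquad \cD d=L^+Sd,\qquad \cD L^\pm=L^\pm SL^\pm+T^\pm,
\end{equation}
where
\begin{equation}\label{eq:T}
T^\pm_{ab}:=\avg{G\cE GE_bG^\pm}_a+\avg{GE_bG^\pm\cE^\pm G^\pm}_a.
\end{equation}
The term $(L^\pm SL^\pm)_{ab}=\avg{G\,\cS(GE_bG^\pm)\,G^\pm}_a$ arises when one derivative falls on each resolvent.

The next lemma is deterministic. It uses only Ward's identity and the fact that a derivative of odd order produces an off-diagonal entry.

\begin{lemma}\label{lem:der}
Suppose that $\|G\|_{\max}\le4$ at $(t,X)$. Then $\|G\|_{\max}\le5$ at all neighbors of $X$. Moreover, there are numbers $0\le\omega_{ij}=\omega_{ji}\lesssim1$ with $\sum_j\omega_{ij}^2\lesssim N\theta^2+\eta_t^{-1}$ such that, at $(t,X)$,
\[
[f]^1_{ij}+[f]^3_{ij}\lesssim
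\begin{cases}
\omega_{ij},& f=N\eta_td_a\ \text{ or }\ f=N\eta_t^2L^\pm_{ab},\\
\omega_{ki}\omega_{jl}+\omega_{kj}\omega_{il}+(\omega_{ki}+\omega_{kj})\omega_{ij},& f=G_{kl}.
\end{cases}
\]
In all these cases, $[f]^2_{ij}\lesssim1$.
\end{lemma}

\begin{proof}
The resolvent $G'$ at a neighbor $X'$ satisfies $G'=G-G(X'-X)G'$. Hence $\|G'\|_{\max}\le4+8\theta\|G'\|_{\max}$, which gives the first claim.

Call $P=\eta_t^{p-1}G_1E_{a_1}G_2\cdots E_{a_{p-1}}G_p$ a \emph{chain} if $1\le p\le3$ and each $G_q$ is $G$ or $G^*$. At every neighbor of $X$, the rows and columns of $G$ have squared norm at most $5/\eta_t$ by Ward's identity, and $\|G\|\le\eta_t^{-1}$. Therefore
\[
|P_{kl}|\lesssim1,\qquad \sum_l\big(|P_{kl}|^2+|P_{lk}|^2\big)\lesssim\eta_t^{-1}.
\]
The derivative $\partial_{ij}P_{kl}$ is a sum of $p$ terms $-P'_{ki}P''_{jl}$ with chains $P',P''$. Thus chain entries change by $\OO(\theta)$ between $X$ and a neighbor. Define $\omega_{kl}:=\theta+\sum_P(|P_{kl}|+|P_{lk}|)$, where the sum is over the $\OO(1)$ chains evaluated at $X$. These numbers have the stated size, and $|P_{kl}|\lesssim\omega_{kl}$ at every neighbor.

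For $f=N\eta_td_a$ or $N\eta_t^2L^\pm_{ab}$, the derivative $\partial_{ij}f$ is a sum of at most two terms $-P_{ji}$. So a derivative of order $p$ is a signed sum of $\OO(1)$ products of $p$ chain entries, in which each of $i,j$ occurs $p$ times as an index. For odd $p$, one factor must have indices $(i,j)$ or $(j,i)$.

For $f=G_{kl}$, each term is $G_{kx}G_{yl}$, with $x,y\in\{i,j\}$, times $p-1$ entries of $G$ with indices in $\{i,j\}$. Again each of $i,j$ occurs $p$ times in total. For odd $p$, either $\{x,y\}=\{i,j\}$, or $x=y$ and one of the other factors is $G_{ij}$ or $G_{ji}$. This gives the stated bounds.
\end{proof}

\subsection{Proof of Lemma \ref{lem:flow}}
Fix $\e\in(0,\tau/3]$ and take $\theta=N^{-1/2+\e/10}$. Put $\nu_t:=1+\eta_t^{-1}$. By Lemma \ref{lem:det}(i), $\eta_t\gtrsim N^{-1}+1-t$, so $\int_0^1\nu_t\,\dd t\lesssim\log N$. Let $\xi$ range over the $n^2+3$ functions
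\[
\xi_{kl}:=(G-M)_{kl},\qquad \xi^0:=N^{1-\e}\eta_t\,d,\qquad \xi^\pm:=N^{1-2\e}\eta_t^2\,(L^\pm-K_t^\pm).
\]
We give their ranges $\C$, $\C^D$ and $\C^{D\times D}$ the Euclidean norm $|\cdot|$ and inner product $(\cdot,\cdot)$. Since $\e$ is arbitrary, it suffices to show that $\max_\xi|\xi|\le1$ w.h.p.\ at $X=\sqrt t\,H^s$. Call $X$ \emph{good} at time $t$ if $\max_\xi|\xi|\le2$. In that case $\|G\|_{\max}\le4$.

\medskip
\noindent{\bf Step 1: bounds at a good matrix.}
Put $b_{ij}(\xi):=[\xi]^1_{ij}+[\xi]^3_{ij}$. We claim that at a good $X$, for every $\xi$,
\begin{equation}\label{eq:good}
\re(\xi,\cD\xi)\le CN^{-\e}\nu_t,\qquad b_{ij}(\xi)+[\xi]^2_{ij}\lesssim1,\qquad \frac1N\sum_{i,j}b_{ij}(\xi)^2\lesssim N^{-\e}\nu_t.
\end{equation}
Since $N\eta_t\ge N^{3\e}$, goodness and Lemma \ref{lem:det}(ii) give
\[
\|d\|\le\frac{2N^\e}{N\eta_t}\le2N^{-2\e},\qquad \|L^\pm\|\le\frac{\im m+2N^{-\e}}{\eta_t}.
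\]
By Ward's identity, $|\cD\xi_{kl}|=|(G\cE G)_{kl}|\le4\|d\|/\eta_t$, and $|T^\pm|\lesssim N^{-1}\|d\|\,\|G\|\,\|G\|_{\HS}^2\lesssim\|d\|/\eta_t^2$. From \eqref{eq:drift} and $\partial_t\eta_t=-\im m$, we get
\[
\cD\xi^0=\Big(L^+S-\frac{\im m}{\eta_t}\Big)\xi^0,\qquad
\cD\xi^\pm=\Big(L^\pm S-\frac{\im m}{\eta_t}\Big)\xi^\pm+\xi^\pm\Big(SK^\pm_t-\frac{\im m}{\eta_t}\Big)+\OO\Big(\frac{N^{-\e}}{\eta_t}\Big).
\]
As $\|S\|\le1$, each matrix in parentheses has Hermitian part at most $2N^{-\e}/\eta_t$. This proves the first bound in \eqref{eq:good}. The other two follow from Lemma \ref{lem:der}, in which $\sum_j\omega_{ij}^2\lesssim N^{\e/5}\nu_t$. Indeed, $N^{-1}\sum_{i,j}b_{ij}(\xi)^2$ is $\OO(N^{-2\e+\e/5}\nu_t)$ for $\xi^0$ and $\xi^\pm$. For $\xi_{kl}$ it is $\OO(N^{-1+2\e/5}\nu_t^2)$, and $\nu_t\lesssim N^{1-3\e}$.

\medskip
\noindent{\bf Step 2: the cutoff.}
Let $\chi$ be a smooth, nondecreasing, concave function on $[0,\infty)$ that equals the identity on $[0,1]$ and is constant on $[2,\infty)$. Set
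\[
\beta:=(\log N)^2,\qquad e_\xi:=\exp\big(\beta(|\xi|^2-1)\big),\qquad Z:=\sum_\xi e_\xi,\qquad \Phi:=\chi(Z).
\]
We claim that for \emph{every} Hermitian $X$,
\begin{equation}\label{eq:Phi}
\cD\Phi\le N^{-\e/6}\nu_t\,\Phi,\qquad \cR\Phi\le N^{-\e/6}\nu_t\,\Phi.
\end{equation}
If $Z>2$ at all neighbors of $X$, both left sides vanish. Otherwise some neighbor $X'$ has $Z\le2$, so that $\max_\xi|\xi|\le1+\oo(1)$ at $X'$. By \eqref{eq:good} at $X'$, each $\xi$ changes by $\OO(\theta)$ between $X'$ and $X$. Hence $X$ is good. By \eqref{eq:good} at $X$, each $e_\xi$ varies by a factor $1+\OO(\beta\theta)$ over all neighbors of $X$. In particular, $Z\le3$ at all of them, and $Z\le3\Phi$ at $X$.

Since $0\le\chi'\le1$ and $\chi''\le0$, the chain rule and \eqref{eq:good} give
\[
\cD\Phi\le\chi'(Z)\sum_\xi e_\xi\Big(2\beta\re(\xi,\cD\xi)+\frac{C\beta^2}N\sum_{i,j}b_{ij}(\xi)^2\Big)\le C\beta^2N^{-\e}\nu_tZ.
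\]
Every term in a third derivative of $\Phi$ contains a first or a third derivative of some $\xi$, together with the factor $e_\xi$. Any other sum over $\xi$ in that term is bounded using $Z\le3$. Thus $[\Phi]^3_{ij}\lesssim\beta^3\sum_\xi e_\xi b_{ij}(\xi)$. By the Cauchy--Schwarz inequality in $(i,j)$,
\[
\cR\Phi\lesssim\beta^3\theta^3N(N^{1-\e}\nu_t)^{1/2}Z\le\beta^3N^{-\e/5}\nu_tZ.
\]
This proves \eqref{eq:Phi}.

\medskip
\noindent{\bf Step 3: Gr\"onwall's inequality.}
The derivatives of $\Phi$ are polynomially bounded, because $\|G\|\le N$ and they vanish where $Z>2$. By \eqref{eq:interp} and \eqref{eq:Phi}, the function $\varphi(t):=\E\Phi(t,\sqrt t\,H^s)$ satisfies
\[
\varphi'(t)\le\OO(N^{-\e/6})\,\nu_t\,\varphi(t)+\OO(N^{-C}),\qquad \varphi(0)=(n^2+3)e^{-\beta}.
\]
Hence $\varphi(t)=\OO(N^{-C})$ for every constant $C$. Since $\Phi\ge1$ whenever some $|\xi|\ge1$, Markov's inequality completes the proof. \qed

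\subsection{Proof of Lemma \ref{lem:loc}}
The bounds \eqref{eq:loc} are the case $t=1$ of Lemma \ref{lem:flow}. Both $\avg{G(z)}$ and $m(z)$ are $N^2$-Lipschitz on $\mathbf D(\kappa,\tau)$, so a union bound over a net makes the second bound simultaneous in $z$.

Rigidity follows by a standard integration. If a probability measure $\nu$ has Stieltjes transform $g$, then
\[
\int_{\eta}^N\re g(E+\ii u)\,\dd u=\int\Big(\arctan\frac{x-E}{\eta}-\arctan\frac{x-E}N\Big)\nu(\dd x).
\]
Since $\arctan y=\frac\pi2-\pi\mathbf 1_{y\le0}-\frac y{1+y^2}+\OO\big(\frac1{1+y^2}\big)$, we get
\[
\nu((-\infty,E])=\frac12-\frac1\pi\int_\eta^N\re g(E+\ii u)\,\dd u+\OO\Big(\eta|g(E+\ii\eta)|+\frac1N\int|x-E|\,\nu(\dd x)\Big).
\]
Apply this to $\mu$ and to the spectral distribution of $\VV$, whose second moment $\avg{\VV^2}$ is $\OO_\prec(1)$. Taking $\eta=N^{-1+\tau}$ with $\tau$ arbitrarily small, we obtain from \eqref{eq:loc}
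\begin{equation}\label{eq:count}
n^{-1}\#\{i:\lambda_i\le E\}-\mu((-\infty,E])\prec N^{-1},
\end{equation}
uniformly for $E$ in any compact subinterval of $(-2,2)$. On every such interval $\mu$ has density $\rho_{sc}+\oo(1)$, by Lemma \ref{lem:det}(i) and Stieltjes inversion; the proof of that part holds for all $\eta>0$. So $|\gamma_k|\le2-\kappa'$, and \eqref{eq:count} at $E=\gamma_k\pm N^{-1+\e}$ gives $|\lambda_k-\gamma_k|\le N^{-1+\e}$ w.h.p. \qed

\subsection{Proof of Lemma \ref{lem:QUE}}\label{sec:pfQUE}
For the rest of the paper we fix $\theta=N^{-11/24}$, so that $N\theta^3=N^{-3/8}$. Take $\eta=N^{-1+\tau}$. Write $B=B_a=\sum_bx_bE_b$, where $x_b=\delta_{ab}-D^{-1}$, and define
\[
Q:=\frac1N\tr(\im G\,B\im G\,B)=\frac12\re\,\bx^\top(L^--L^+)\bx.
\]
By Lemma \ref{lem:det}(i), $\im m\gtrsim1$. So there is $t_0\in(0,1)$ with $\eta_{t_0}=N^{-1+2\tau}$. Let $t\in[t_0,1]$ and $X=\sqrt t\,H^s$. Then $N\|A\|_{\HS}^{-2}\le N^{1-8\tau}\le(N\eta_t^2)^{-1}$, and Lemmas \ref{lem:det}(iii) and \ref{lem:flow} give
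\begin{equation}\label{eq:weak}
\|L^\pm\bx\|+\|\bx^\top L^\pm\|\prec\frac1{N\eta_t^2},\qquad\text{and hence}\qquad Q\prec\frac1{N\eta_t^2}.
\end{equation}
Ward's identity now yields $\|GBG^\pm\|_{\HS}^2=NQ/\eta_t^2\prec\eta_t^{-4}$ and $\|G\|_{\HS}^2\prec N/\eta_t$. By \eqref{eq:T} and the Cauchy--Schwarz inequality,
\[
|\bx^\top T^\pm\bx|=\frac1N\Big|\tr\big[(GBG^\pm)(BG\cE+\cE^\pm G^\pm B)\big]\Big|\le\frac2N\|d\|\,\|G\|_{\HS}\|GBG^\pm\|_{\HS}\prec N^{-3/2}\eta_t^{-7/2}.
\]
By \eqref{eq:weak}, $\bx^\top L^\pm SL^\pm\bx\prec N^{-2}\eta_t^{-4}$. By Lemma \ref{lem:der}, $\cR Q\prec N\theta^3\eta_t^{-2}=N^{-3/8}\eta_t^{-2}$. Both of these bounds are at most $N^{-3/2}\eta_t^{-7/2}$, because $N^{-1}\le\eta_t\le N^{-3/4}$. Thus \eqref{eq:interp} and \eqref{eq:drift} give $\frac{\dd}{\dd t}\E Q\prec N^{-3/2}\eta_t^{-7/2}$. We integrate over $[t_0,1]$, using $\partial_t\eta_t=-\im m$ and \eqref{eq:weak} at $t_0$, and find that at $t=1$
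\[
N\eta^2\,\E Q\prec(\eta/\eta_{t_0})^2+(N\eta)^{-1/2}\le2N^{-\tau/2}.
\]
At $t=1$ we also have $\eta\im G\ge\Pi/2$, so $\|\Pi B\Pi\|_{\HS}^2\le4N\eta^2Q$. \qed

\section{Chaotic regime: eigenvalues}\label{sec:univ}

Keep $\tau=\e_A/4$ and put $s_*:=N^{-1+\tau/8}$. Theorem \ref{MixEV} is the combination of the next two lemmas, both stated under its hypotheses.

\begin{lemma}\label{lem:comp}
We have $\E\,\cN_O(H^{s_*}+\Lambda-E)-\E\,\cN_O(\VV-E)\prec N^{-\tau/8}$.
\end{lemma}

\begin{lemma}\label{lem:DBM}
There is a constant $c>0$ such that $|\E\,\cN_O(H^{s_*}+\Lambda-E)-\E\,\cN_O(W-E)|\le N^{-c}$.
\end{lemma}

We first extend the entrywise bound below the scale $N^{-1}$. Write $G(z)=(X+\Lambda-z)^{-1}$ and let $z'=E+\ii N^{-1+\e}$. By Lemmas \ref{lem:loc} and \ref{lem:der}, w.h.p.\ $\|G(z')\|_{\max}\le5$ at all neighbors $X$ of $H^s$. In the identity
\[
G(z)=G(z')+(z-z')\,G(z')\big[1+(z-z')G(z)\big]G(z'),
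\]
bound the bracket in operator norm and apply Ward's identity to the two outer factors. As $\e$ is arbitrary, this gives
\begin{equation}\label{eq:below}
\|G(z)\|_{\max}\prec(N|\im z|)^{-1}\qquad\text{for }|z-E|\lesssim N^{-1},
\end{equation}
simultaneously for all such $z$ and all neighbors $X$ of $H^s$. This bound uses only Assumption \ref{assm}, and it is uniform in $s$ and $|E|\le2-\kappa$.

\begin{proof}[Proof of Lemma \ref{lem:comp}]
By inclusion--exclusion, $\cN_O$ is a finite linear combination of sums of the same form over unrestricted indices, with test functions in at most $r$ variables. It suffices to treat one such sum. Apply the Helffer--Sj\"ostrand formula in each variable, with an almost analytic extension of order $r+3$. This gives
\[
\sum_{i_1,\dots,i_r}O\big(n(\lambda_{i_1}-E),\dots,n(\lambda_{i_r}-E)\big)=\int_{\C^r}\Psi(\zeta)\prod_{p=1}^r\avg{G_p}\,\dd^{2r}\zeta,\qquad G_p:=G(E+\zeta_p/n),
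\]
where here $\lambda_i=\lambda_i(X+\Lambda)$. The function $\Psi$ depends only on $O$, has compact support, and satisfies $|\Psi|\lesssim y^{r+3}$ with $y:=\min_p|\im\zeta_p|$. Put $F(X):=y^{r+3}\prod_p\avg{G_p}$. Its derivatives of order at most three are polynomially bounded, uniformly in $\zeta$. It is enough to show, uniformly for bounded $\zeta$ with $y>0$ and for $s\in(0,s_*]$, that
\begin{equation}\label{eq:ds}
\frac{\dd}{\dd s}\E F(H^s)\prec N^{1-\tau/4}.
\end{equation}

By \eqref{eq:below} and Ward's identity, $\|G_p\|_{\max}\prec y^{-1}$ and $\|G_p^2\|_{\max}\prec Ny^{-2}$ at all neighbors of $H^s$. Since $\partial_{ij}\avg{G_p}=-(G_p^2)_{ji}/n$, it follows that $[F]^3_{ij}\prec1$. We apply Lemma \ref{lem:interp} to $W$ given $H$, and to $H$ given $W$, and obtain
\[
\frac{\dd}{\dd s}\E F(H^s)=\E(\cA_W-\cA_H)F(H^s)+\OO_\prec(N^{5/8}),\qquad
\cA_H-\cA_W=\frac1{2N}\sum_a\sum_{i,j}(B_a)_{ii}(B_a)_{jj}\partial_{ij}\partial_{ji}.
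\]
The two derivatives fall either on the same factor of $F$ or on different factors. So $(\cA_W-\cA_H)F$ is a sum of $\OO(1)$ terms of the forms
\begin{equation}\label{eq:types}
\OO_\prec(y^4N^{-2})\tr(G_p^2B_a)\tr(G_pB_a)\qquad\text{and}\qquad \OO_\prec(y^5N^{-3})\tr(G_p^2B_aG_q^2B_a).
\end{equation}
Let $\Pi$ be as in Lemma \ref{lem:QUE}; it commutes with each $G_p$. By the spectral theorem, \eqref{eq:loc} and \eqref{eq:below},
\[
\tr|G_p|^2\prec N^2y^{-2},\qquad \tr\big[(1-\Pi)|G_p|^2\big]\lesssim\tr|G(E+\ii N^{-1+\tau})|^2\prec N^{2-\tau}.
\]
In each expression in \eqref{eq:types}, write the first $B_a$ as $\Pi B_a\Pi+(1-\Pi)B_a+\Pi B_a(1-\Pi)$. Using these trace norm bounds and $\tr(G_pB_a)\prec N/y$, we see that both expressions are $\OO_\prec\big(N\|\Pi B_a\Pi\|+N^{1-\tau}\big)$. Lemma \ref{lem:QUE} gives $\E\|\Pi B_a\Pi\|\prec N^{-\tau/4}$, and \eqref{eq:ds} follows.
\end{proof}

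For Lemma \ref{lem:DBM} we use the theorem of Landon, Sosoe and Yau. We state its complex Hermitian version (see the remark following it in \cite{LSY}), after a translation by $E$. The matrix $V$ need not be diagonal, since $W$ is unitarily invariant.

\begin{lemma}[{\cite[Theorem 2.2]{LSY}}]\label{lem:LSY}
Fix $\sigma,C>0$, and let $g\ge n^{-1+\sigma}$, $\ell\le n^{-\sigma}$ and $gn^\sigma\le s\le n^{-\sigma}\ell^2$. Let $V$ be a deterministic Hermitian $n\times n$ matrix with $\|V\|\le n^C$. Suppose that $m_V(z):=\avg{(V-z)^{-1}}$ satisfies $C^{-1}\le\im m_V(z)\le C$ for $|\re z-E|\le\ell$ and $g\le\im z\le10$. Let $m_{\rm fc}(z)$ be the unique solution in the upper half-plane of $m_{\rm fc}=m_V(z+sm_{\rm fc})$, and put $\rho:=\pi^{-1}\im m_{\rm fc}(E+\ii0)$. Then there is a constant $c>0$ such that, for every fixed $O\in C_c^\infty(\R^r)$,
\[
\E\,\cN_O\big(\rho\,(V+\sqrt s\,W-E)\big)=\E\,\cN_O\big(\rho_{sc}(0)W\big)+\OO(n^{-c}).
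\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:DBM}]
Take $s=s_*$, $g=N^{-1+\tau/16}$, $\ell=N^{-1/4}$ and $V=\sqrt{1-s}\,H+\Lambda$. Apply Lemmas \ref{lem:loc} and \ref{lem:det}(i) to $V/\sqrt{1-s}=H+\Lambda/\sqrt{1-s}$. For a small constant $c>0$, w.h.p.\ we have $|m_V-m_{sc}|\le N^{-2c}$ on the whole domain in Lemma \ref{lem:LSY}, and $\|V\|\le n$. We condition on such a $V$, so that Lemma \ref{lem:LSY} applies.

For $0<\eta\le s$, the map $\zeta\mapsto m_V(E+\ii\eta+s\zeta)$ sends the disc $|\zeta-m_{sc}(E+\ii0)|\le N^{-c}$ into itself, because $g\ll s\ll\ell$. It has a fixed point there, which must be $m_{\rm fc}(E+\ii\eta)$. Hence $|\rho-\rho_{sc}(E)|\le N^{-c}$.

Choose $\widetilde O\in C_c^\infty(\R^r)$ with $|O(u\boldsymbol\alpha)-O(\boldsymbol\alpha)|\le|u-1|\,\widetilde O(\boldsymbol\alpha)$ for $u\in[1/2,2]$. Lemma \ref{lem:loc} for $W=H^1$ and $A=0$ gives $\E\,\cN_{\widetilde O}(\rho_{sc}(0)W)\prec1$. Using Lemma \ref{lem:LSY} for both $O$ and $\widetilde O$, we may therefore replace $\rho$ by $\rho_{sc}(E)$. Averaging over $V$ and decreasing $c$, we get
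\[
\E\,\cN_O\big(\rho_{sc}(E)(H^{s_*}+\Lambda-E)\big)=\E\,\cN_O\big(\rho_{sc}(0)W\big)+\OO(N^{-c}).
\]
The same argument applies to $V=\sqrt{1-s}\,W'$, where $W'$ is an independent copy of $W$. It gives the same formula with $W$ in place of $H^{s_*}+\Lambda$. Subtract the two formulas and rescale $O$.
\end{proof}

\section{Integrable regime: eigenvalues}\label{sec:intval}

We use two standard facts about one Wigner matrix. Part (i) is the isotropic delocalization theorem of \cite[Section 2.2]{BEKYY}. Part (ii) is \cite[Theorem 2.2]{EYY}; for our moment assumptions, see \cite[Theorem 7.6]{EKYY}.

\begin{lemma}\label{lem:Wigner}
Under Assumption \ref{assm}, the following hold for each $H_a$, uniformly in $1\le i\le N$.
\begin{enumerate}
\item[(i)] Its $i$-th unit eigenvector $\bu$ satisfies $\bx^*\bu\prec N^{-1/2}\|\bx\|$, uniformly in deterministic $\bx\in\C^N$.
\item[(ii)] Its $i$-th eigenvalue is within $\OO_\prec(N^{-2/3}\min(i,N+1-i)^{-1/3})$ of the $i/N$-quantile of $\rho_{sc}$.
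\end{enumerate}
\end{lemma}

Write $\mu_i=\lambda_i(H)$. Choose an orthonormal eigenbasis of each $H_a$ as a function of $H_a$ alone, and let $\bu_1,\dots,\bu_n$ be the resulting eigenbasis of $H$. By (ii),
\begin{equation}\label{eq:local_count}
\sup_{x\in\R}\#\{i:|\mu_i-x|\le N^{-1}\}\prec1.
\end{equation}

\begin{lemma}\label{lem:Gersh}
Suppose $\|A\|_{\HS}\le N^{-\e_A}$. Fix $\delta\in(0,\e_A)$ and put $\ell:=N^{-1-\delta}$. Simultaneously for all $t\in[0,1]$ and all eigenpairs $(\lambda,\bv)$ of $H+t\Lambda$ with $\|\bv\|=1$,
\begin{equation}\label{eq:Gersh}
\sum_{i:\,|\mu_i-\lambda|\ge\ell}|\bu_i^*\bv|\prec N^{\delta-\e_A}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\bu,\bu'\in\C^N$ be eigenvectors of two different blocks. Apply Lemma \ref{lem:Wigner}(i) first to $\bu$, conditionally on $\bu'$, and then to $\bu'$ and each row of $A$. This gives $\bu^*A\bu'\prec N^{-1/2}\|A\bu'\|\prec\|A\|_{\HS}/N$, the size predicted heuristically in \cite[Section 8]{SYY}. The diagonal blocks of $\Lambda$ vanish, so
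\[
\alpha:=\max_{i,j}|\bu_i^*\Lambda\bu_j|\prec N^{-1-\e_A}.
\]
Put $c_i=\bu_i^*\bv$. The eigenvalue equation gives $|\lambda-\mu_i||c_i|\le\alpha\sum_j|c_j|$. Let $J$ be the left side of \eqref{eq:Gersh}. By \eqref{eq:local_count}, we have $\sum_j|c_j|\le J+\OO_\prec(1)$ and $\sup_x\sum_{i:|\mu_i-x|\ge\ell}|\mu_i-x|^{-1}\prec\ell^{-1}$. Hence
\[
J\prec N^{\delta-\e_A}(J+1),
\]
with exceptional events that depend only on $H$. Since $\delta<\e_A$, the term $J$ on the right can be absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{NonMixEV}]
We have $\sum_i|\bu_i^*\bv|\ge1$ for every unit vector $\bv$. So by Lemma \ref{lem:Gersh}, w.h.p.\ the spectrum of $H+t\Lambda$ lies in $U:=\bigcup_i(\mu_i-\ell,\mu_i+\ell)$ for all $t\in[0,1]$. By \eqref{eq:local_count}, $U$ meets each interval of length $N^{-1}$ in a set of measure $\OO_\prec(\ell)$. As $\ell=N^{-1-\delta}$, all connected components of $U$ have length $\OO_\prec(\ell)$. The continuous function $t\mapsto\lambda_k(H+t\Lambda)$ stays in one component. Since $\delta<\e_A$ is arbitrary, \eqref{eq:shift} follows.

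By \eqref{eq:shift} and \eqref{eq:local_count}, only $\OO_\prec(1)$ tuples of indices contribute to $\cN_O(\VV-E)-\cN_O(H-E)$, and each contributes $\OO_\prec(N^{-\e_A})$. Taking expectations gives the second claim.
\end{proof}

\section{Integrable regime: eigenvectors}\label{sec:intvec}

It remains to exclude a near coincidence between eigenvalues of two blocks.

\begin{lemma}[Wegner estimate]\label{lem:Wegner}
Fix $\kappa>0$ and $\delta\in(0,1/12]$, and put $\ell=N^{-1-\delta}$. Uniformly in $|E|\le2-\kappa$,
\[
\P\big(\dist(E,\spec H_a)\le2\ell\big)\prec N^{-\delta}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{nonmix}]
Take $\delta=\min(\e_A/2,1/12)$ and $\ell=N^{-1-\delta}$. By Lemma \ref{lem:Gersh}, all but $\OO_\prec(N^{-2\delta})$ of the mass of $\bv_k$ lies on those $\bu_i$ with $|\mu_i-\lambda_k|<\ell$. It suffices to bound the probability that two of them belong to different blocks.

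Let $\gamma$ be the $k/n$-quantile of $\rho_{sc}$. Lemma \ref{lem:Wigner}(ii) gives $\mu_k-\gamma\prec N^{-1}$, so $\lambda_k-\gamma\prec N^{-1}$ by \eqref{eq:shift}. Up to an event of negligible probability, we must therefore have $a\ne b$ and an eigenvalue $x$ of $H_b$ with
\[
|x-\gamma|\le N^{-1+\delta/2},\qquad \dist(x,\spec H_a)\le2\ell.
\]
By \eqref{eq:local_count}, $\OO_\prec(N^{\delta/2})$ eigenvalues of $H_b$ satisfy the first condition. Condition on $H_b$ and apply Lemma \ref{lem:Wegner} to each of them. The total probability is $\OO_\prec(N^{-\delta/2})$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Wegner}]
Let $z=E+\ii\ell$. The probability is at most $5\ell\,\E\im\tr(H_a-z)^{-1}$. So it suffices to fix $j$ and prove $\E F(H_a)\prec1$ for $F(X):=[(X-z)^{-1}]_{jj}$.

Let $Y$ consist of the off-diagonal entries of $H_a$ in row and column $j$, with zeros elsewhere. Let $Y'$ be an independent complex Gaussian matrix with the same covariance. For $t\in[0,1]$, the matrix
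\[
X_t:=H_a-Y+\sqrt{1-t}\,Y+\sqrt t\,Y'
\]
satisfies the conditions on a block in Assumption \ref{assm}. Thus \eqref{eq:below}, with $A=0$ and $s=0$, gives $[F]^3_{ij}(X_t)\prec N^{4\delta}$. We have $\cA_Y=\cA_{Y'}$, and only $\OO(N)$ entries vary. Lemma \ref{lem:interp} therefore yields
\[
\E F(X_1)-\E F(H_a)\prec N\theta^3N^{4\delta}=N^{-3/8+4\delta}\le1.
\]

Condition on $H_a-Y$, and let $\mu'_p$ be the eigenvalues of the minor obtained by deleting row and column $j$. By the Schur complement formula and the unitary invariance of the Gaussian row,
\[
\frac1{F(X_1)}=(H_a)_{jj}-z-\sum_p\frac{w_p}{N(\mu'_p-z)},
\]
where the $w_p$ are independent standard exponential variables. Fix $\e>0$. By Lemma \ref{lem:Wigner}(ii) and interlacing, w.h.p.\ some $p$ has $N|\mu'_p-z|\le N^\e$. Given all the other $w_q$, the event $|F(X_1)|\ge u$ confines $w_p$ to an interval of length $2N^\e/u$. Its probability is thus at most $2N^\e/u$. Since $|F|\le\ell^{-1}$, integration over $1\le u\le\ell^{-1}$ gives $\E|F(X_1)|\lesssim N^\e\log N$.
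\end{proof}

\appendix
\section{Deterministic estimates}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:det}]
Put $w=z+m$ and $\alpha=\im m/\im w<1$. Note that $\|\Lambda\|\le2\|A\|$.

(i) Here we need only $|E|\le2-\kappa$ and $\eta>0$. By Ward's identity, $(|w|+\|\Lambda\|)^{-2}\le\avg{MM^*}=\alpha<1$. Hence $|w|\ge1-\|\Lambda\|$, $\|M\|\le2$ and $|m|\le1$. Taking the trace of $(\Lambda-w)M=1$ gives
\[
(m-m_{sc})(m-m_{sc}^{-1})=m^2+zm+1=\avg{\Lambda M}=\OO(\|A\|).
\]
Since $\im(m-m_{sc}^{-1})\ge\eta+\im m_{sc}\gtrsim1$, we get $|m-m_{sc}|\lesssim\|A\|$, and then $\eta+\im m\gtrsim1$. For $D\ge3$, the identity $\avg M_a=m$ holds because $\Lambda$ commutes with the cyclic shift of the blocks. For $D=2$, the diagonal blocks of $M$ are $w(AA^*-w^2)^{-1}$ and $w(A^*A-w^2)^{-1}$, which have the same trace.

(ii) The entries $\wh M^-_{ab}=N^{-1}\|E_aME_b\|_{\HS}^2$ are nonnegative. By (i) and Ward's identity, every row and column of $\wh M^-$ sums to $\alpha$. The Cauchy--Schwarz inequality gives $|\wh M^+_{ab}|\le(\wh M^-_{ab}+\wh M^-_{ba})/2$. By Schur's test, $\|\wh M^\pm\|\le\alpha$. Therefore $K_t^\pm$ is well defined and $\|K^\pm_t\|\le\alpha/(1-t\alpha)=\im m/\eta_t$. The equation for $\partial_tK^\pm_t$ follows by differentiating the inverse.

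(iii) Now $1/2\le|w|\le4$ and $\im m\gtrsim1$. We use the identity
\begin{equation}\label{eq:Mexp}
M=-w^{-1}-w^{-2}\Lambda+w^{-2}\Lambda^2M.
\end{equation}
It gives $\|M-m\|\lesssim\|A\|$, so $\wh M^+=m^2I+\OO(\|A\|)$. For $u\in[0,1]$,
\[
|1-um^2|=|1-\sqrt u\,m|\,|1+\sqrt u\,m|\ge\max\{1-u,\ u(\im m)^2\}\gtrsim1.
\]
As $S$ is symmetric with spectrum in $[0,1]$, we conclude that $\|K^+_t\|\lesssim1\le N\|A\|_{\HS}^{-2}$.

Next, $\|\Lambda^2M\|_{\HS}\le2\|\Lambda\|\|\Lambda\|_{\HS}=\oo(\|A\|_{\HS})$. So \eqref{eq:Mexp} gives $\wh M^-_{a,a+1}\gtrsim\Gamma:=\|A\|_{\HS}^2/N$ for $1\le a<D$. Let $\mathcal V=\{\bx\in\R^D:\sum_ax_a=0\}$. For $\bx\in\mathcal V$,
\[
\bx^\top\wh M^-\bx=\alpha\|\bx\|^2-\frac12\sum_{a,b}\wh M^-_{ab}(x_a-x_b)^2\le(1-c\Gamma)\|\bx\|^2.
\]
The space $\mathcal V$ is invariant under $\wh M^-$ and its transpose, and $S=1-s$ on $\mathcal V$. Hence $\bx^\top(1-tS\wh M^-)\bx\ge c\Gamma\|\bx\|^2$ on $\mathcal V$. The inverses of this matrix and of its transpose on $\mathcal V$ therefore have norm at most $(c\Gamma)^{-1}$, which proves the bound for $K_t^-$.
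\end{proof}

\end{document}
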